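\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\nt}{\nabla_\theta}

\begin{document}

\title[A free boundary problem without radial symmetry]{The high dimensional monostable free boundary problem without radial symmetry: complete asymptotics of the front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t-d\Delta u=f(u)$ in a moving domain $\Omega(t)\subset\R^N$, $N\ge2$, on whose boundary $u=\delta\in(0,1)$ and the normal velocity is $-d\,\partial_\nu u/\delta$. For monostable $f\in C^1$ and radial solutions, Cao, Cui, Tang and Zhang located the front at $c_*t-c_N\log t+\hat h+o(1)$. We remove the symmetry and expand the front to all orders. Every nontrivial weak solution with bounded, compactly supported initial data becomes classical, its range becomes a strictly convex set $\{r<h(t,\theta)\}$, and
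\[
h(t,\theta)\sim c_*t-c_N\log t+s(\theta)+\sum_{j\ge1}t^{-j}h_j(\log t,\theta)
\]
in every $C^\ell(\Sp^{N-1})$. The shift $s$ is $C^\infty$ and determines the polynomials $h_j$. Modulo constants, the shifts that occur are dense in $C(\Sp^{N-1})$. The solution approaches the semi-wave at the exact rate $1/t$. The results also hold for spreading solutions under the classical Stefan condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

This paper concerns the free boundary problem
\begin{equation}\label{fbp}
\begin{cases}
u_t-d\Delta u=f(u), & t>0,\ x\in\Omega(t),\\
u=\delta,\quad V=-\frac d\delta\,\partial_\nu u, & t>0,\ x\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x), & x\in\Omega_0,
\end{cases}
\end{equation}
where $\Omega(t)\subset\R^N$ is bounded, $N\ge2$, $d>0$, $\delta\in(0,1)$, and $V$ is the velocity of $\partial\Omega(t)$ along the outer normal $\nu$. The basic example of a reaction term is a monostable one:
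\[
(\mathbf{f_m}):\quad f\in C^1,\quad f(0)=f(1)=0,\quad f'(0)>0>f'(1),\quad (1-u)f(u)>0\ \text{ for } 0<u\ne1 .
\]
Du \cite{Du} introduced the model for $N=1$, to describe a species that moves the edge of its range so as to keep the density there equal to $\delta$. He showed that solutions converge to translates of the following semi-wave. See \cite{CDNZ,DMaW} for recent one-dimensional developments.

\begin{propA}[{\cite[Proposition 1.3]{Du}}]
Under $(\mathbf{f_m})$, exactly one pair $(c,q)=(c_*,q_*)$ with $c>0$ solves
\begin{equation}\label{sw}
dq''-cq'+f(q)=0,\quad q'>0\ \text{ in }[0,\infty),\qquad q(0)=\delta,\quad q'(0)=\frac{c\delta}d,\quad q(\infty)=1 .
\end{equation}
\end{propA}

In higher dimensions the closest result to ours is due to Cao, Cui, Tang and Zhang.

\begin{thmB}[{\cite[Theorems 1.1, 1.2 and 1.4]{CCTZ}}]
Assume $(\mathbf{f_m})$. Let $\Omega_0$ be a ball centred at $0$, and let $u_0\in C^2(\overline{\Omega_0})$ be radial, positive and equal to $\delta$ on $\partial\Omega_0$. Then \eqref{fbp} has a global radial solution, with $\Omega(t)=B_{h(t)}$, and $u\to1$ locally uniformly. Moreover $h(t)-c_*t+c_N\log t$ has a finite limit, $h'(t)\to c_*$, and $u-q_*(h(t)-|x|)\to0$ uniformly in $\Omega(t)$, where
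\begin{equation}\label{cN}
c_N=\frac{d(N-1)}{c_*}\left[1+\frac{c_*\delta^2}{d\int_0^\infty q_*'(z)^2e^{-c_*z/d}\,dz}\right]^{-1}.
\end{equation}
\end{thmB}

For the classical Stefan condition $u=0$, $V=\mu|\nabla u|$ of Du and Lin \cite{DLin}, the analogue of Theorem B was proved by Du, Matsuzawa and Zhou \cite{DMZ}. Non-radial weak solutions of that model were constructed in \cite{DG}. Du, Matano and Wang \cite{DMW} showed that their free boundary is regular outside the convex hull of $\Omega_0$ and, when spreading occurs, stays in a shell of bounded width. These results locate a non-radial front only up to $O(1)$. The situation is the same for degenerate diffusion, where Du, G\'arriz and Quir\'os \cite{DGQ} expect convergence with a Lipschitz shift depending on the direction.

More is known for the Cauchy problem, which has no free boundary. Yagisita \cite{Yag} and Roussier \cite{Rou} found that bistable fronts need not become spherical. Convergence with a Lipschitz shift was proved by Roquejoffre, Rossi and Roussier-Michon \cite{RRR} for the Fisher--KPP equation, and by Roquejoffre and Roussier-Michon \cite{RR} for bistable equations. The latter paper asks whether the shift is $C^2$.

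Here we prove Theorem B without symmetry and with no further smoothness of $f$. We show that the shift for \eqref{fbp} is $C^\infty$, and we replace the error $o(1)$ by a complete asymptotic series. The series is new for radial solutions too.

\subsection{Main results and arrangement}

Without symmetry the free boundary may develop singularities, so we use weak solutions. A classical solution of \eqref{fbp} with $u\ge\delta$, extended by zero, satisfies
\begin{equation}\label{weak}
u_t=d\Delta(u-\delta)_++f(u)\ \text{ in }\mathcal D'((0,\infty)\times\R^N),\qquad u(0,\cdot)=u_0 .
\end{equation}
We consider the solution of \eqref{weak} for any bounded, compactly supported $u_0\ge0$, and put
\[
\Omega(t)=\{x:u(t,x)>\delta\}.
\]
We say that $u$ \emph{spreads} if $u(t,\cdot)\to1$ locally uniformly. Under $(\mathbf{f_m})$, comparison with $y'=f(y)$ shows that every positive global classical solution of \eqref{fbp} satisfies $u\ge\delta$ after a finite time. So all such solutions, including those of Theorem B, are covered after a shift of time.

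We allow a larger class of reaction terms, which contains $(\mathbf{f_m})$ by Proposition A:
\[
(\mathbf f):\quad
\begin{cases}
f\text{ is locally Lipschitz on }[0,\infty)\text{ and }C^1\text{ on }[\delta,\infty),\\
f(0)=f(1)=0,\quad f(\delta)\ge0,\quad f'(1)<0,\quad f<0\text{ on }(1,\infty),\\
\eqref{sw}\text{ has a solution }(c_*,q_*)\text{ with }c_*>0 .
\end{cases}
\]
Write $x=r\theta$ with $\theta\in\Sp:=\Sp^{N-1}$, and define $c_N$ by \eqref{cN}.

\begin{theorem}[\underline{Long-time dynamics}]\label{th1}
Under $(\mathbf{f_m})$, the solution of \eqref{weak} spreads whenever $u_0\not\equiv0$. Under $(\mathbf f)$, every spreading solution has the following properties for all large $t$. The range is a strictly convex set
\[
\Omega(t)=\{r\theta:0\le r<h(t,\theta)\},
\]
$u=0$ outside it, and the first two lines of \eqref{fbp} hold in the classical sense. Moreover $h_t\to c_*$ uniformly on $\Sp$.
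\end{theorem}

\begin{theorem}[\underline{Precise propagation profile}]\label{th2}
Assume $(\mathbf f)$ and let $u$ spread. There are $s\in C^\infty(\Sp)$ and polynomials $h_j(\tau,\theta)$ of degree at most $j$ in $\tau$, with coefficients in $C^\infty(\Sp)$, such that for all integers $J,\ell\ge0$, as $t\to\infty$,
\begin{equation}\label{exp}
\Big\|h(t,\cdot)-c_*t+c_N\log t-s-\sum_{j=1}^J\frac{h_j(\log t,\cdot)}{t^j}\Big\|_{C^\ell(\Sp)}=O\Big(\frac{\log^{J+1}t}{t^{J+1}}\Big).
\end{equation}
The $h_j$ depend on $u_0$ only through $s$. In particular,
\begin{equation}\label{h1}
c_*h_1(\tau,\cdot)=c_N^2\,\tau+A-c_N\Big(s+\frac{\Delta_\theta s}{N-1}\Big)-\frac12|\nt s|^2 .
\end{equation}
Furthermore, for each $\eps>0$ and uniformly in $\Omega(t)$,
\begin{equation}\label{prof}
u(t,r\theta)=q_*\big(h(t,\theta)-r\big)+\frac1t\,q_1\big(h(t,\theta)-r\big)+O(t^{-2+\eps}).
\end{equation}
The constant $A$ and the bounded function $q_1$ do not depend on $u_0$, and $q_1<0$ on $(0,\infty)$.
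\end{theorem}

Thus the front converges at the exact rate $t^{-1}\log t$, and the profile at the exact rate $t^{-1}$. The next result shows that $s$ cannot be replaced by a constant, even after moving the origin.

\begin{proposition}[\underline{Possible shifts}]\label{pr3}
Assume $(\mathbf f)$. For every $\psi\in C(\Sp)$ and $\eps>0$ there are a constant $s_0$ and a spreading solution, with $u_0>\delta$ in a smooth domain and $u_0=0$ outside it, whose shift satisfies $\|s-\psi-s_0\|_\infty<\eps$.
\end{proposition}

\begin{remark}
The classical Stefan problem $w_t-d\Delta w=F(w)$, with $w=0$ and $V=\mu|\nabla w|$ on the free boundary, is a case of \eqref{weak}. Take $\delta=d/(d+\mu)$, let $u=\delta+(1-\delta)w$ on $\{w>0\}$, and set $f=0$ on $[0,\delta]$ and $f(u)=(1-\delta)F(w)$ for $u>\delta$. For the monostable, bistable and combustion terms of \cite{DLou}, the semi-wave constructed there gives $(\mathbf f)$. Our theorems therefore also sharpen the asymptotic results of \cite{DMW,DMZ}.
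\end{remark}

\begin{remark}
We do not treat $\delta\ge1$, and we do not know whether $s$ is real analytic. If a non-radial $u_0$ takes values in $(0,\delta)$, the results apply to \eqref{weak}, but we do not claim that \eqref{fbp} has a global classical solution with these data.
\end{remark}

The main idea is to take the level sets of $u$ as unknowns, by a hodograph transform as in \cite{KN}. In these variables $f$ enters only through a coefficient independent of $\theta$, so one can differentiate in $\theta$ any number of times although $f$ is only $C^1$. The free boundary condition becomes a point mass in a weighted energy.

Section 2 collects facts on weak solutions and the semi-wave. In Section 3 we locate the front up to $O(1)$ and show that it is locally planar in the limit. Section 4 contains the energy estimates and the proofs of the main results. A gradient estimate at the free boundary, used in Section 4, is proved in Section 5.

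\section{Basic results}

After rescaling $x$ we may take $d=1$. We assume $(\mathbf f)$ and write
\[
c=c_*,\quad q=q_*,\quad n=N-1,\quad v=(u-\delta)_+,\quad k(t)=ct-c_N\log t .
\]
Let $Q(z)=q(z)$ for $z>0$ and $Q(z)=0$ for $z\le0$. Fix $R_0$ with $\operatorname{supp}u_0\subset B_{R_0}$, and a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The letters $C,\kappa$ denote positive constants independent of $t$, and $O(t^{-\infty})$ means $O(t^{-j})$ for every $j$. The linear parabolic estimates we use are in \cite{Lie}.

\subsection{Weak solutions and comparison principle}

We use two standard facts about the enthalpy formulation \eqref{weak}.

\begin{itemize}
\item[(W1)] There is a unique bounded solution $u\in C([0,\infty);L^1_{\rm loc})$. It satisfies $0\le u\le\max\{1,\|u_0\|_\infty\}$ and $v\in H^1_{\rm loc}((0,\infty)\times\R^N)$. Bounded lower and upper solutions that are ordered initially stay ordered. The same holds in a half-space for two solutions whose functions $v$ agree on its boundary. See \cite{Fr,DG} and \cite[Chapters 5 and 6]{Vaz}.
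\item[(W2)] The function $v$ is continuous for $t>0$, with a local modulus of continuity that depends only on bounds for $u$ and $f(u)$. See \cite{CE,DiB,Sa}.
\end{itemize}

A function that is regular and at least $\delta$ in a smooth moving domain, equals $\delta$ on its boundary and vanishes outside, is an upper solution if $u_t-\Delta u\ge f(u)$ inside and $\delta V\ge|\nabla u|$ on the boundary. For lower solutions the inequalities are reversed.

We also use Duvaut's transform \cite{Duv}, with an exponential factor as in \cite{MPQ}. With $\beta=f(\delta)/\delta$, set
\begin{equation}\label{WI}
W=\int_0^te^{\beta(t-\tau)}v(\tau,x)\,d\tau,\qquad
I=\int_0^te^{\beta(t-\tau)}\big[f(\delta+v(\tau,x))-f(\delta)\big]\,d\tau .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The sets $\Omega(t)$ are bounded and nondecreasing in $t>0$.
\item[(ii)] In $\{|x|>R_0\}$ we have $u=(\delta+v)\one_{\Omega(t)}$ and
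\begin{equation}\label{obst}
W_t-\Delta W=I-\delta\one_{\Omega(t)},\qquad W_t=\beta W+v,\qquad \Omega(t)=\{W(t,\cdot)>0\}.
\end{equation}
\item[(iii)] For each $e\in\Sp$, $u(t,\cdot)$ is nonincreasing in the direction $e$ in $\{x\cdot e>R_0\}$.
\item[(iv)] Under $(\mathbf{f_m})$, $u$ spreads if $u_0\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $M=\max\{1,\|u_0\|_\infty\}$. For large $K$ and any $e\in\Sp$, the function $\min\{M,\delta+K(t+1)-x\cdot e\}$ on $\{x\cdot e<K(t+1)\}$, extended by zero, is an upper solution above $u_0$. So $u(t,\cdot)$ has bounded support. Suppose $v(t_0,x_0)>0$. Let $\varphi_1$ be the first Dirichlet eigenfunction of a small ball $B$ centred at $x_0$. Since $f(\delta)\ge0$, the function $(\delta+\eps e^{-K(t-t_0)}\varphi_1)\one_B$ is a lower solution for large $K$, and it lies below $u$ at $t_0$ for small $\eps$. Hence $v(t,x_0)>0$ for $t>t_0$.

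(ii) For $0<t'\le t$ we have $u(t')=u_0+\Delta\int_0^{t'}v+\int_0^{t'}f(u)$. So $\int_0^{t'}v$ belongs to $W^{2,p}_{\rm loc}$, and its Laplacian vanishes a.e.\ on its zero set. By (i) that set contains $S=\{|x|>R_0\}\setminus\Omega(t)$. Thus $u(t')=\int_0^{t'}f(u)$ on $S$, and Gronwall's inequality gives $u=0$ there. It follows that
\[
f(u)-\beta u=f(\delta+v)-f(\delta)-\beta v\quad\text{in }\{|x|>R_0\}.
\]
Integrating $(e^{-\beta t}u)_t$ in time gives $u=\Delta W+I-\beta W$, and \eqref{obst} follows.

(iii) This is the reflection argument of Jones \cite{Jo}, used for Stefan problems in \cite{DMW}. For $a\ge R_0$, (W1) shows that $u$ lies below its mirror image in $\{x\cdot e>a\}$.

(iv) If $v\equiv0$, then $u_t=f(u)$, and $u$ eventually exceeds $\delta$ where $u_0>0$, which is absurd. So $u(t_0)\ge\delta\one_B$ for some $t_0$ and some ball $B$. The radial solution of Theorem B with initial value $\delta$ on $B$ is at least $\delta$ in its range, so it solves \eqref{weak}. It spreads, and therefore so does $u$.
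\end{proof}

\subsection{The semi-wave and the constant $c_N$}

Define
\[
b=\frac{q''}{q'},\qquad \rho(z)=\Big(\frac{q'(z)}{q'(0)}\Big)^2e^{-cz},\qquad m=\rho(z)\,dz+\frac1c\,\delta_{z=0},
\]
where $\delta_{z=0}$ is the Dirac mass. Put $m_0=\int_0^\infty\rho\,dz$ and $|m|=m_0+1/c$. Then
\[
f(q)=(c-b)q',\qquad b'=cb-b^2-f'(q),\qquad \rho'=(2b-c)\rho,\qquad \rho(0)=1 .
\]
Since $(1,0)$ is a saddle point of \eqref{sw}, we have $q'/(1-q)\to\lambda$ and $b\to-\lambda$ as $z\to\infty$, where $\lambda>0$ solves $\lambda^2+c\lambda+f'(1)=0$. So $b$ and $b'$ are bounded, and
\begin{equation}\label{tail}
\int_z^\infty(1+y)^i\rho(y)\,dy\le C_i(1+z)^i\rho(z),\qquad i\ge0 .
\end{equation}
Let $\bar\varphi=|m|^{-1}\int\varphi\,dm$ and $\varphi^\perp=\varphi-\bar\varphi$. An integration by parts and \eqref{tail} give
\begin{equation}\label{hardy}
\int|\varphi^\perp|^2dm\le\int_0^\infty|\varphi-\varphi(0)|^2\rho\,dz\le C\int_0^\infty|\varphi'|^2\rho\,dz .
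\end{equation}
In this notation \eqref{cN} reads $c_N|m|=nm_0/c$. Hence the function
\[
\Phi(z)=-\Big(\frac nc-c_N\Big)\int_0^z\frac1{\rho(y)}\int_y^\infty\rho(y')\,dy'\,dy
\]
is negative for $z>0$, has bounded first and second derivatives, and satisfies
\begin{equation}\label{Phi}
\Phi''+(2b-c)\Phi'=\frac nc-c_N,\qquad \Phi(0)=0,\qquad c\,\Phi'(0)=-c_N .
\end{equation}
Finally, for $w=q(Z)$,
\begin{equation}\label{Zeq}
\mathcal Lw:=w_t-\Delta w-f(w)=q'(Z)\big[Z_t-\Delta Z-b(Z)(|\nabla Z|^2-1)-c\big].
\end{equation}

\section{Long-time behavior}

Fix $\eta_0\in(0,(1-\delta)/2)$ and $\sigma>0$ such that $f'\le-2\sigma$ on $[1-2\eta_0,1+2\eta_0]$.

\subsection{Rough bounds}

Our upper and lower solutions are of Fife--McLeod type \cite{FM}, with the multiplicative perturbation used in \cite[Lemma 4.9]{CCTZ}. Given $\psi\in C^2(\Sp)$, $\eps\in[0,\eta_0/2]$, $B>0$ and $t\ge T$, set
\begin{gather*}
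a(t)=\eps e^{-\sigma(t-T)}+e^{-t^{1/5}},\qquad \xi(t)=\int_T^t\big(Ba(\tau)+\tau^{-3/2}\big)d\tau,\\
\zeta^\pm=k(t)+\psi(\theta)\pm\xi(t)-r,\qquad Z^\pm=\zeta^\pm+\Phi(\zeta^\pm)/t,\\
w^\pm=q(Z^\pm)+\chi_0\Big(\frac{4r}{ct}\Big)\big(1-q(Z^\pm)\big),\qquad
u^\pm=\big[\delta+(1\pm a)(w^\pm-\delta)\big]\one_{\{\zeta^\pm>0\}} .
\end{gather*}

\begin{lemma}\label{barrier}
There is $B>0$ such that, for each $\psi$, all large $T$ and all $\eps\in[0,\eta_0/2]$, the functions $u^+$ and $u^-$ are upper and lower solutions for $t\ge T$.
\end{lemma}

\begin{proof}
We drop the superscripts on $\zeta,Z,w$. For large $T$ we have $a\le\eta_0$, $|a'|\le\sigma a$, and $\xi$ is bounded. Where $0\le\zeta\le t^{1/4}$,
\[
|\nabla\zeta|^2=1+O(t^{-2}),\qquad \Delta\zeta=-\frac n{ct}+O(t^{-7/4}),\qquad b(Z)=b(\zeta)+O(t^{-3/4}).
\]
So the bracket in \eqref{Zeq} equals
\[
\pm\xi'\Big(1+\frac{\Phi'}t\Big)+\frac1t\Big[\frac nc-c_N-\Phi''-(2b-c)\Phi'\Big]+O(t^{-7/4}).
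\]
The middle term vanishes by \eqref{Phi}. Hence $\pm\mathcal Lw\ge\frac12Ba\,q'(Z)$ in this region. Where $\zeta\ge t^{1/4}$ we have $|\mathcal Lw|\le Ce^{-\kappa t^{1/4}}=o(a)$ and $w\ge1-\eta_0$.

For some $\tilde w$ between $w$ and $u^\pm$,
\[
\pm\mathcal Lu^\pm=\pm(1\pm a)\mathcal Lw+a\Big[f(w)-\Big(f'(\tilde w)-\frac{a'}a\Big)(w-\delta)\Big].
\]
If $w\ge1-\eta_0$, the last bracket is at least $\sigma(1-\delta)/2$. If $w\le1-\eta_0$, it is at least $-C$, while $q'(Z)\ge\kappa$, with $C,\kappa$ independent of $B$ and $\psi$. So $\pm\mathcal Lu^\pm\ge0$ if $B$ is large.

On $\zeta=0$ we have $V=Z_t/|\nabla Z|$ and $|\nabla u^\pm|=(1\pm a)c\delta|\nabla Z|$. By \eqref{Phi},
\[
\pm\big[Z_t-(1\pm a)c|\nabla Z|^2\big]=(1+o(1))\xi'-(c+o(1))a+O(t^{-2}),
\]
which is positive if $B\ge2c$.
\end{proof}

In the rest of the paper $u$ is a spreading solution.

\begin{lemma}\label{rough}
For large $t$, $\Omega(t)=\{r<h(t,\theta)\}$, where $h$ is continuous, $|h-k(t)|\le C$ and $|\nt h|\le2R_0$. Moreover,
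\begin{equation}\label{trap}
Q(k(t)-r-C)-Ce^{-t^{1/5}}\le u\le Q(k(t)-r+C)+Ce^{-t^{1/5}} .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi=0$ and $\eps=\eta_0/2$. Since $u^-(T)$ has compact support and is at most $1-\eps(1-\delta)$, we have $u^-(T)\le u(T_1)$ for some $T_1$. By comparison with $y'=f(y)$, there is $T_2$ with $u(T_2)\le1+\eps(1-\delta)$. Then $u(T_2)\le u^+(T)$ once $B_{cT/4}$ contains the support of $u(T_2)$.

A shift of time changes $k$ by $O(1)$, and $Z^\pm=k(t)-r+O(1)$. So comparison gives \eqref{trap} and $B_{k(t)-C}\subset\Omega(t)\subset B_{k(t)+C}$. By Lemma \ref{basic}(iii), $\partial\Omega(t)$ is a radial graph with
\[
|\nt h|\le hR_0(h^2-R_0^2)^{-1/2}\le2R_0 .
\]
Continuity in $t$ follows from this bound and $u\in C([0,\infty);L^1_{\rm loc})$, because $u$ jumps by $\delta$ across the graph.
\end{proof}

\subsection{Convergence to the planar semi-wave}

Fix $e\in\Sp$. Given $t_j\to\infty$ and $\theta_j\in\Sp$, rotate the $j$-th copy of $u$ so that $\theta_j=e$, and put
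\begin{equation}\label{uj}
u_j(t,x)=u\big(t_j+t,\,h(t_j,\theta_j)e+x\big).
\end{equation}

\begin{lemma}\label{planar}
We have $u_j\to Q(ct-x\cdot e)$, in the sense that $(u_j-\delta)_+$ and the free boundaries converge locally uniformly.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We pass to a limit. By Lemma \ref{basic}(iii), $u_j(t,\cdot)$ is locally bounded in $BV$. By the equation, $u_j$ is then precompact in $C_{\rm loc}(\R;L^1_{\rm loc})$. By (W2) and the bound on $\nt h$, a subsequence converges in the stated sense to a solution $U$ of \eqref{weak} defined for all $t\in\R$.

The limit is nonincreasing in every direction $e'$ with $e'\cdot e>0$. So it depends only on $t$ and $z=ct-x\cdot e$. We have $Q(z-C)\le U\le Q(z+C)$ by \eqref{trap}. There is a continuous function $g$ such that $U=0$ for $z<-g(t)$ and $U\ge\delta$ for $z>-g(t)$. In the latter set $U>\delta$, by the strong maximum principle. The translates $U(t+\tau,z)$ are precompact in the same sense, and their limits have the same properties.

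It suffices to show that $U$ is a translate of $Q$, since $g(0)=0$ then fixes the translation. We use sliding, as in \cite{BH}. After a shift in $z$, assume that $0$ is the largest $a$ for which $U\ge Q(z+a)$ at all times.

\textbf{Step 2.} We show that $\liminf_{t\to-\infty}g(t)=0$. Otherwise $g\ge2\kappa$ near $-\infty$. Every limit of translates with $\tau\to-\infty$ then exceeds $\delta$ for $z\ge-\kappa$. By the strong maximum principle it exceeds $q$ for $z\ge0$. Choose $z_1$ with $q(z_1)\ge1-\eta_0$. By compactness there are $a\in(0,\kappa)$ and $t_0$ such that $U\ge Q(z+a)$ for $t\le t_0$ and $z\le z_1$.

For $z\ge z_1$, the bounded function $y=q(z+a)-U$ satisfies $y_t+cy_z-y_{zz}\le-2\sigma y$ where it is positive. Applying the maximum principle from an initial time tending to $-\infty$ gives $y\le0$ for $t\le t_0$. By comparison, $U\ge Q(z+a)$ at all times. This contradicts the normalization.

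\textbf{Step 3.} We conclude. Take $\tau_i\to-\infty$ such that $g(\tau_i)\to0$ and $U(t+\tau_i,z)\to U_\infty\ge Q$. Define $W$ and $I$ for $U_\infty$ and $Q$ as in \eqref{WI}, integrating from $-\infty$. Then \eqref{obst} holds for both. The difference $\mathcal W=W[U_\infty]-W[Q]\ge0$ satisfies
\[
\mathcal W_t-\Delta\mathcal W=I[U_\infty]-I[Q]\ge-C\mathcal W\quad\text{for }z>0 .
\]
At $t=0$, $z=0$, both transforms vanish together with their gradients, since they are nonnegative and $C^1$ in $x$. By Hopf's lemma and the strong maximum principle, $\mathcal W=0$ for $t\le0$, $z>0$. Hence $U_\infty=Q$ for $t\le0$.

For small $\eps>0$, put $a(t)=\eps e^{-\sigma(t-\tau_i)}$ and $\zeta=z+\eps+B\int_{\tau_i}^ta$. The computation in Lemma \ref{barrier}, now without error terms, shows that $[\delta+(1+a)(q(\zeta)-\delta)]\one_{\{\zeta>0\}}$ is an upper solution. For large $i$ it lies above $U$ at $t=\tau_i$, because $g(\tau_i)\to0$ and $(U(\tau_i)-\delta)_+\to(Q-\delta)_+$ uniformly. Letting $i\to\infty$ and then $\eps\to0$ gives $U\le Q$.
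\end{proof}

Since $q'(z)\ge\kappa e^{-Cz}$, \eqref{trap} shows that $Z=q^{-1}(u)$ is well defined for large $t$ and $0\le h-r\le t^{1/6}$, and that in this region
\begin{equation}\label{Zbd}
|Z-(k(t)-r)|\le C .
\end{equation}
Put $L=L(t)=\log^2t$. The following strengthening of Lemma \ref{planar} is proved in Section 5.

\begin{proposition}\label{C1}
For large $t$ the function $h$ is Lipschitz in $t$, and
\[
\|h_t-c\|_{L^\infty((t,\infty)\times\Sp)}+\sup_{0<h-r\le5L(t)}|\nabla Z+\theta|\longrightarrow0\quad\text{as }t\to\infty .
\]
\end{proposition}

\section{Precise propagation profile}

For functions of $(\theta,z)\in\Sp\times[0,\infty)$, let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(d\theta\,\rho\,dz)$. Let $(\cdot,\cdot)_m$ and $\|\cdot\|_m$ be those of $L^2(d\theta\,dm)$, and put
\[
\|\varphi\|_{m,\ell}=\|(1-\Delta_\theta)^{\ell/2}\varphi\|_m .
\]
Because $m$ has an atom, this norm controls the $H^\ell(\Sp)$ norm of $\varphi(\cdot,0)$.

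\subsection{The equation for the level sets}

By Proposition \ref{C1}, for large $t$ and $0\le z\le3L$ the level set $\{Z=z\}$ is a graph $r=R(t,\theta,z)$, and $R(t,\theta,0)=h(t,\theta)$. Define
\[
\phi=\chi_0(z/L)\,\big(R-k(t)+z\big),\qquad r_0=k(t)-\min\{z,L\}.
\]
From now on $R$ means $r_0+\phi$, which changes nothing for $z\le L$. By \eqref{Zbd}, Lemma \ref{basic}(iii) and Proposition \ref{C1},
\begin{equation}\label{apriori}
|\phi|+|\nt\phi|\le C,\qquad |\phi_z|\le\eta(t),\qquad\text{where }\eta(t)\to0 .
\end{equation}
We may assume $\eta(t)\ge t^{-1/2}$. By (W1) and Proposition \ref{C1}, $\phi_t$ is locally square integrable in time with values in $L^2(d\theta\,dm)$. Set
\[
\cN=\cN[\phi]=\frac{\phi_z^2+R^{-2}|\nt\phi|^2}{1-\phi_z}
\]
and
\begin{equation}\label{res}
\begin{aligned}
\cR[\phi](\varphi)={}&\Big(\phi_t-\frac{c_N}t,\varphi\Big)_m+(\phi_z+\cN,\varphi_z)\\
&+(R^{-2}\nt\phi,\nt\varphi)+\Big(\frac nR-(c-b)\cN,\varphi\Big).
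\end{aligned}
\end{equation}

\begin{lemma}\label{eqn}
For a.e.\ large $t$ and all $\varphi$ with $\varphi,\varphi_z,\nt\varphi\in L^2(d\theta\,\rho\,dz)$,
\begin{equation}\label{main}
\cR[\phi](\varphi)=(\mathcal E_0,\varphi)+(\mathcal E_1,\varphi_z),
\end{equation}
where $\int_0^\infty\|\mathcal E_i(t,\cdot,z)\|_{C^\ell(\Sp)}^2\,\rho\,dz=O(t^{-\infty})$ for $i=0,1$ and every $\ell$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\varphi$ vanish for $z\ge L$. By Lemma \ref{basic}(ii), $v_t-\Delta v=f(u)-\delta\,\partial_t\one_\Omega$ for $r>R_0$. So for $\Xi\in H^1$ vanishing in $B_{2R_0}$,
\[
\int_{\Omega(t)}\big(v_t\Xi+\nabla v\cdot\nabla\Xi-f(u)\Xi\big)dx+\delta\int_\Sp h_t\,h^n\,\Xi(h\theta)\,d\theta=0 .
\]
Take $\Xi=\varphi(\theta,Z)\rho(Z)/(q'(Z)r^n)$ in $\Omega(t)$. We have
\begin{gather*}
dx=R^n(1-\phi_z)\,dz\,d\theta,\qquad (Z_t,Z_r,\nt Z)=\frac{(R_t,-1,\nt\phi)}{1-\phi_z},\\
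(1-\phi_z)|\nabla Z|^2=1+\phi_z+\cN,\qquad (\rho/q')'=(b-c)\rho/q' .
\end{gather*}
Using also $f(q)=(c-b)q'$ and $q'(0)=c\delta$, we obtain
\[
(R_t,\varphi)_m+(1+\phi_z+\cN,\varphi_z)+(R^{-2}\nt\phi,\nt\varphi)+\Big(\frac nR-(c-b)(2+\cN),\varphi\Big)=0 .
\]
Now $(1,\varphi_z)-2(c-b,\varphi)=-c(1,\varphi)_m$ and $R_t-c=\phi_t-c_N/t$. Hence $\cR[\phi](\varphi)=0$.

\textbf{Step 2.} We estimate the error caused by the cut-off. For $1\le Z\le3L$, Schauder estimates for \eqref{Zeq} bound $Z-(k(t)-r)$ in $C^{1+\alpha/2,2+\alpha}$ on small cylinders of fixed size. The same bound holds for the uncut function $\phi$, with angles measured in units of $1/t$. By the computation in Step 1, that function solves the quasilinear parabolic equation
\[
\phi_t-\frac{c_N}t=\partial_z(\phi_z+\cN)+(2b-c)\phi_z+b\,\cN+\operatorname{div}_\theta(R^{-2}\nt\phi)-\frac nR .
\]
This equation is rotation invariant, smooth in $\phi$ and its derivatives, and Lipschitz in $z$. Difference quotients along rotations and Schauder estimates therefore bound the $j$-th angular derivatives of $\phi,\phi_t,\phi_z$ by $C_jt^j$ for $L/2\le z\le2L$.

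By Step 1, $\cR[\phi](\varphi)=\cR[\phi]\big((1-\chi_0(2z/L))\varphi\big)$. After an integration by parts in $\theta$ this has the form \eqref{main}. The $\mathcal E_i$ are supported in $z\ge L/2$, and each of their angular derivatives is bounded by a power of $t$. Finally, $\int_{L/2}^\infty\rho\,dz=O(t^{-\infty})$.
\end{proof}

\subsection{Sharp bounds}

The first estimate gives a rate for $\phi_z$. It is what makes the higher energy estimates close.

\begin{lemma}\label{rate}
We have $\int_0^\infty\|\phi_z(t,\cdot,z)\|_{L^\infty(\Sp)}^2\,\rho\,dz=o(1/t)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We prove a local energy estimate. Fix a large $t_0$ and $\theta_0\in\Sp$. Let $\omega(\theta)$ be the multiple of $e^{-t_0|\theta-\theta_0|}$ with integral $1$, so that $|\nt\omega|\le t_0\omega$. For $t\in[t_0/2,t_0]$ put
\[
E=\|\sqrt\omega\,\phi^\perp\|_m^2,\qquad D=\|\sqrt\omega\,\phi_z\|^2 .
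\]
Then $E\le CD$ by \eqref{hardy}, and $|\cN|\le C\eta|\phi_z|+Ct^{-2}$ by \eqref{apriori}. Taking $\varphi=\omega\phi^\perp$ in \eqref{main} gives
\[
\tfrac12E'+D\le C\eta D+Ct_0^{-1}D^{1/2}+Ct_0^{-2}.
\]
Thus $E'+\kappa E+\kappa D\le Ct_0^{-2}$. Since $E$ is bounded, it follows that
\[
\sup_{[t_0-2,t_0]}E+\int_{t_0-2}^{t_0}D\,dt\le Ct_0^{-2}.
\]
Taking $\varphi=\omega$ gives $|\frac d{dt}\int_\Sp\omega\bar\phi\,d\theta|\le C(t_0^{-1}+D)$. Let $\phi_*=\int_\Sp\omega\bar\phi(t_0,\cdot)\,d\theta$. Using $|\nt\phi|\le C$, we conclude that
\begin{equation}\label{loc}
\int|\phi(t,\theta,\cdot)-\phi_*|^2dm\le Ct_0^{-2}\quad\text{for }t_0-2\le t\le t_0,\ |\theta-\theta_0|\le C/t_0 .
\end{equation}

\textbf{Step 2.} We derive a pointwise bound. In the original variables, $\phi-\phi_*$ is the function $Y=Z-k(t)+r-\phi_*$. By \eqref{Zeq},
\[
Y_t-\Delta Y-b(Z)(\nabla Z-\theta)\cdot\nabla Y=\frac{c_N}t-\frac nr=O(t_0^{-1}),
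\]
and the drift is bounded. Consider the unit backward cylinder at the point $(t_0,R(t_0,\theta_0,z)\theta_0)$, where $z\le L/2$. By \eqref{loc}, the $L^2$ norm of $Y$ on its intersection with $\{v>0\}$ is at most $C\rho(z)^{-1/2}/t_0$. Because of the atom in $m$, \eqref{loc} also gives $|Y|\le C/t_0$ on the free boundary.

The functions $(\pm Y-C/t_0)_+$, extended by zero, are subsolutions with source $O(t_0^{-1})$. The local maximum principle gives $|Y|\le C\rho(z)^{-1/2}/t_0$ in the half cylinder. Since $h$ is Lipschitz, a cylinder of radius $\kappa\min\{z,1\}$ at our point lies in $\{v>0\}$. The interior gradient estimate and $\phi_z=Y_r/Z_r$ yield
\[
|\phi_z(t_0,\theta_0,z)|\le\frac{C\rho(z)^{-1/2}}{t_0\min\{z,1\}},\qquad 0<z\le L/2 .
\]
So the integral in the lemma is at most
\[
C\int_0^1\min\{\eta^2,(tz)^{-2}\}\,dz+\frac{CL}{t^2}+O(t^{-\infty})\le\frac{C\eta}t+\frac{CL}{t^2}.\qedhere
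\]
\end{proof}

For real $\ell\ge0$ and $M\ge1$, let
\[
\Lambda=(1-\Delta_\theta)^{\ell/2}(1-M^{-2}\Delta_\theta)^{-\ell/2}.
\]
This operator is bounded and self-adjoint on $L^2(\Sp)$, and $\Lambda1=1$. It commutes with the rotation fields $X_{ij}=x_i\partial_j-x_j\partial_i$, which satisfy $\nt\varphi\cdot\nt\tilde\varphi=\sum_{i<j}X_{ij}\varphi\,X_{ij}\tilde\varphi$.

\begin{lemma}\label{moser}
Let $F$ be smooth near $0\in\R^p$, with $F(0)=0$ and $DF(0)=0$. If $G:\Sp\to\R^p$ and $\|G\|_\infty$ is small in terms of $F$ and $\ell$, then
\[
\|\Lambda F(G)\|_{L^2(\Sp)}\le C\|G\|_\infty\|\Lambda G\|_{L^2(\Sp)},
\]
with $C$ independent of $M$.
\end{lemma}

\begin{proof}
Write $F(G)=\sum_i G_iF_i(G)$ with $F_i(0)=0$. The Moser product and composition inequalities \cite[Chapter 2]{Tay} give $\|F(G)\|_{H^\ell}\le C\|G\|_\infty\|G\|_{H^\ell}$.

Fix an integer $j>\ell/2$ and put $\tilde G=G-(1-e^{\Delta_\theta/M^2})^jG$. Then $\|\tilde G\|_\infty\le2^j\|G\|_\infty$. Comparing spectral multipliers gives
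\[
\|\tilde G\|_{H^\ell}+M^\ell\|G-\tilde G\|_{L^2}\le C\|\Lambda G\|_{L^2},\qquad \Lambda\le M^\ell,\qquad \Lambda\le(1-\Delta_\theta)^{\ell/2}.
\]
The claim follows from $\|\Lambda F(G)\|_{L^2}\le\|F(\tilde G)\|_{H^\ell}+M^\ell\|F(G)-F(\tilde G)\|_{L^2}$.
\end{proof}

\begin{lemma}\label{high}
For every $\ell\ge0$ there is $T_\ell$ such that, for each $\eps>0$,
\[
\|\phi(t)\|_{m,\ell}\le C_{\ell,\eps}\,t^\eps\quad\text{for }t\ge T_\ell .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We prove an energy inequality uniform in $M$. Let
\[
G=\big(\phi_z,\ \phi/r_0,\ (X_{ij}\phi/r_0)_{i<j}\big),\qquad \Gamma(t)^2=\int_0^\infty\|G\|_{L^\infty(\Sp)}^2\,\rho\,dz .
\]
Then $|G|\le C\eta$ by \eqref{apriori}, and $\Gamma^2=o(1/t)$ by Lemma \ref{rate}. We can write
\[
\cN=F(G),\quad \frac{X_{ij}\phi}{R^2}=\frac1{r_0}\Big[\frac{X_{ij}\phi}{r_0}+F_{ij}(G)\Big],\quad \frac1R=\frac1{r_0}\Big[1-\frac\phi{r_0}+F_0(G)\Big],
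\]
with $F,F_{ij},F_0$ as in Lemma \ref{moser}. Put
\[
E=\|\Lambda\phi\|_m^2,\qquad D=\|\Lambda\phi_z\|^2+\|r_0^{-1}\nt\Lambda\phi\|^2 .
\]
Then $\|\Lambda G\|^2\le C(D+t^{-2}E)$.

Take $\varphi=\Lambda^2\phi$ in \eqref{main}. The terms $c_N/t$ and $n/r_0$ do not depend on $\theta$. They contribute $O(1/t)$, since $\Lambda1=1$ and $\phi$ is bounded. By Lemma \ref{moser}, the terms $(\Lambda\cN,\Lambda\phi_z)$ and those containing $F_{ij}$ are at most $C\eta\|\Lambda G\|D^{1/2}$. The rest of $n/R$ contributes at most $Ct^{-1}\|\Lambda G\|E^{1/2}$.

In the remaining term we split $\Lambda\phi$ into its value at $z=0$ and the difference. By Lemma \ref{moser} and \eqref{hardy},
\[
|((c-b)\Lambda\cN,\Lambda\phi)|\le C\|\Lambda G\|\big(\Gamma E^{1/2}+\eta D^{1/2}\big).
\]
The right side of \eqref{main} is $O(t^{-\infty})(E+D)^{1/2}$. Young's inequality now gives, for $t$ large in terms of $\ell$,
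\begin{equation}\label{gron}
E'+D\le C_\ell(\Gamma^2+t^{-2})E+\frac{C_\ell}t .
\end{equation}

\textbf{Step 2.} We argue by induction. Suppose that $\|\phi(t_1)\|_{m,\ell}<\infty$ at one such time $t_1$; this is true for $\ell=0$. Integrate \eqref{gron}, use $\Gamma^2=o(1/t)$, and let $M\to\infty$. We obtain the asserted bound for $t\ge t_1$. We also find that, for a.e.\ $t>t_1$, $\phi\in L^2(\rho\,dz;H^{\ell+1})$ and $\phi_z\in L^2(\rho\,dz;H^\ell)$. By the trace theorem, $\|\phi(t)\|_{m,\ell+1/2}<\infty$ for these $t$. So we can pass from $\ell$ to $\ell+\frac12$.
\end{proof}

\subsection{Formulas for $h_j$}

Given $s\in C^\infty(\Sp)$, we look for a formal solution
\[
\phi\sim\sum_{j\ge0}t^{-j}\phi_j(\tau,\theta,z),\qquad \tau=\log t,\qquad \phi_0=s,
\]
and put $h_j=\phi_j|_{z=0}$. With $R=ct-c_N\tau-z+\phi$, expand
\[
\cN\sim\sum_{j\ge2}t^{-j}\cN_j,\qquad \frac nR-(c-b)\cN-\operatorname{div}_\theta(R^{-2}\nt\phi)\sim\sum_{j\ge1}t^{-j}K_j .
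\]
Set $\cN_1=0$, $g_1=-c_N$, and $g_j=(\partial_\tau-j+1)\phi_{j-1}$ for $j\ge2$. The coefficient of $t^{-j}$ in \eqref{res} is
\[
(g_j,\varphi)_m+(\partial_z\phi_j+\cN_j,\varphi_z)+(K_j,\varphi).
\]
It vanishes for all $\varphi$ provided that
\begin{equation}\label{rec}
\int g_j\,dm+\int_0^\infty K_j\rho\,dz=0,\qquad
\partial_z\phi_j=-\cN_j-\frac1\rho\int_z^\infty(g_j+K_j)\rho\,dy .
\end{equation}

For $j=1$ we have $K_1=n/c$. The first condition is then the identity $c_N|m|=nm_0/c$, and the second gives $\phi_1=h_1+\Phi$.

For $j\ge2$, the terms $\cN_j$ and $K_j$ involve only $\phi_0,\dots,\phi_{j-2}$ and $\partial_z\phi_{j-1}$. The first condition says that $(\partial_\tau-j+1)h_{j-1}$ equals a known polynomial in $\tau$. This has a unique polynomial solution $h_{j-1}$, of the same degree. The second condition then gives $\partial_z\phi_j$.

By induction, $\cN_j$, $K_j$, $h_{j-1}$ and $\partial_z\phi_j$ have degree at most $j-1$ in $\tau$. They are smooth in $\theta$ and, by \eqref{tail}, they and their angular derivatives grow at most polynomially in $z$.

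In particular,
\[
K_2=-\frac n{c^2}(s-z-c_N\tau)-(c-b)\Big(\Phi'^2+\frac{|\nt s|^2}{c^2}\Big)-\frac{\Delta_\theta s}{c^2}.
\]
Since $m_0/|m|=cc_N/n$ and $\int_0^\infty(c-b)\rho\,dz=c|m|/2$, the first condition in \eqref{rec} becomes
\[
(\partial_\tau-1)h_1=\frac{c_N}c\Big(s+\frac{\Delta_\theta s}n-c_N\tau\Big)+\frac{|\nt s|^2}{2c}+A',
\]
where $A'=|m|^{-1}\int_0^\infty\big[\Phi-nz/c^2+(c-b)\Phi'^2\big]\rho\,dz$. This gives \eqref{h1} with $A=c_N^2-cA'$.

Define
\[
\phi^J=s+\chi_0(z/L)\sum_{j=1}^Jt^{-j}\phi_j(\log t,\theta,z).
\]
Its angular derivatives are bounded, and $|\phi^J_z|\le Ct^{-3/4}$. For $z\le L$, Taylor's formula applies with remainder $t^{-J-1}$ times a power of $\log t$. The region $z\ge L$ has $\rho$-measure $O(t^{-\infty})$. Hence \eqref{rec} gives
\begin{equation}\label{approx}
|\cR[\phi^J](\varphi)|\le Ct^{-J-1/2}\big(\|\varphi\|_m+\|\varphi_z\|\big).
\end{equation}

\subsection{Convergence}

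We use the following consequence of interpolation between Sobolev norms on $\Sp$.

\begin{itemize}
\item[(I)] Suppose $\|w\|_{m,\ell}=O(t^\eps)$ for all $\ell,\eps>0$, and $\|w\|_m=O(t^{-\alpha})$. Then $\|w\|_{m,\ell}=O(t^{-\alpha+\eps})$ for all $\ell,\eps>0$. If $w$ does not depend on $z$, the second hypothesis may be replaced by $\|w\|_{L^1(\Sp)}=O(t^{-\alpha})$, since $L^1(\Sp)\subset H^{-N}(\Sp)$.
\end{itemize}

\begin{lemma}\label{improve}
Let $s\in C^\infty(\Sp)$ be arbitrary and put $w=\phi-\phi^J$. If $\|w\|_m=O(t^{-\alpha})$ with $0\le\alpha\le J-2$, then
\[
\|w^\perp(t)\|_m=O(t^{-\alpha-7/4}),\qquad \int_t^\infty\|\bar w_t\|_{L^1(\Sp)}\,dt'=O(t^{-\alpha-3/4}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{high} and (I), $t^{-2}\|w\|_{m,2}=O(t^{-\alpha-7/4})$. By \eqref{apriori},
\[
|\cN[\phi]-\cN[\phi^J]|\le C\big(|w_z|+t^{-3/4}\big)|w_z|+Ct^{-2}\big(|w|+|\nt w|\big).
\]
The values of $n/R-\operatorname{div}_\theta(R^{-2}\nt\phi)$ at $\phi$ and at $\phi^J$ differ by at most $Ct^{-2}(|w|+|\nt w|+|\nt^2w|)$. Subtracting \eqref{approx} from \eqref{main}, we therefore get
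\begin{equation}\label{diff}
\begin{aligned}
|(w_t,\varphi)_m+(w_z,\varphi_z)|\le{}&C\big((|w_z|+t^{-3/4})|w_z|,\ |\varphi|+|\varphi_z|\big)\\
&+Ct^{-\alpha-7/4}\big(\|\varphi\|_m+\|\varphi_z\|\big).
\end{aligned}
\end{equation}
No angular derivative of $\varphi$ appears here, so by density none is required.

Take $\varphi=w^\perp$. Since $w_z\to0$ uniformly, \eqref{hardy} gives
\[
\frac d{dt}\|w^\perp\|_m^2+\kappa\|w^\perp\|_m^2+\kappa\|w_z\|^2\le Ct^{-2\alpha-7/2}.
\]
Hence $\|w^\perp(t)\|_m^2+\int_t^{t+1}\|w_z\|^2\,dt'=O(t^{-2\alpha-7/2})$. Next take $\varphi=\operatorname{sgn}\bar w_t$, a function of $\theta$ alone. This gives
\[
\|\bar w_t\|_{L^1(\Sp)}\le C\big(\|w_z\|^2+t^{-3/4}\|w_z\|+t^{-\alpha-7/4}\big).
\]
Integrating over $(t,\infty)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\textbf{Step 1.} We find the shift. Apply Lemma \ref{improve} with $s=0$, $J=2$ and $\alpha=0$. It shows that $\bar\phi(t)$ converges in $L^1(\Sp)$ at the rate $t^{-3/4}$. Let $s$ now denote the limit. By Lemma \ref{high} and (I),
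\[
\|\bar\phi(2t)-\bar\phi(t)\|_{H^\ell}=O(t^{-1/2})\quad\text{for every }\ell .
\]
Summing over dyadic times gives $s\in C^\infty(\Sp)$.

\textbf{Step 2.} We prove \eqref{exp}. Build $\phi^J$ from this $s$. Then $\bar w\to0$ in $L^1(\Sp)$. So Lemma \ref{improve} and (I) show that $\|w\|_m=O(t^{-\alpha})$ implies $\|w\|_m=O(t^{-\alpha-1/2})$, as long as $\alpha\le J-2$. Starting from $\alpha=0$ and using (I) once more, we reach
\begin{equation}\label{final}
\|\phi-\phi^J\|_{m,\ell}=O(t^{2-J})\quad\text{for all }J\ge2,\ \ell\ge0 .
\end{equation}
Now $h=k(t)+\phi|_{z=0}$. So \eqref{final}, with $J+3$ in place of $J$, and Sobolev's embedding give \eqref{exp}. Formula \eqref{h1} was proved in Section 4.3.

\textbf{Step 3.} We prove \eqref{prof}. Fix $K$ large. The function $\phi-\phi^J$ is uniformly Lipschitz in $(\theta,z)$, and $\rho(z)\ge t^{-C}$ for $z\le K\log t+1$. So \eqref{final} with large $J$ gives $|\phi-\phi^J|\le t^{-2}$ for $z\le K\log t$. In this range
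\[
\zeta:=h-R=z-\phi(t,\theta,z)+\phi(t,\theta,0)=z-\Phi(z)/t+O(t^{-2+\eps}).
\]
Thus $z=\zeta+\Phi(\zeta)/t+O(t^{-2+\eps})$. Since $u=q(z)$, \eqref{prof} holds with $q_1=q'\Phi$. In the rest of $\Omega(t)$ we have $h-r\ge\frac K2\log t$. There, by \eqref{trap}, both sides of \eqref{prof} equal $1$ up to $O(t^{-2+\eps})$.

Undoing the scaling of $x$ gives the same formulas for general $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The first assertion is Lemma \ref{basic}(iv). The description of $\Omega(t)$ follows from Lemmas \ref{basic}(ii) and \ref{rough}. By \eqref{exp}, $h/t\to c$ in $C^2(\Sp)$, so $\Omega(t)$ is eventually strictly convex.

For large $t$, $h$ is Lipschitz in $t$ and, locally in time, bounded in $C^4(\Sp)$. Hence $\nt h$ and $\nt^2h$ are H\"older continuous. In the variable $r-h(t,\theta)$, the function $v$ solves, near the boundary, a uniformly parabolic equation with continuous leading coefficients, bounded lower order terms and zero boundary values. By the $L^p$ estimates, $\nabla v$ is H\"older continuous up to the boundary.

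Equation \eqref{weak} then gives $\delta V=|\nabla v|$, so $h_t$ is H\"older continuous. Schauder estimates show that $u\in C^{1+\alpha/2,2+\alpha}$ up to the free boundary. Finally $h_t\to c$ by Proposition \ref{C1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr3}]
By density we may take $\psi$ smooth. Use Lemma \ref{barrier} with this $\psi$ and with its parameter $\eps$ equal to $0$. Since $\xi(T)=0$, the datum $u_0=w^+(T,\cdot)\one_{\{\zeta^+(T,\cdot)>0\}}$ lies between $u^-(T)$ and $u^+(T)$. Hence $u^-(T+t)\le u(t)\le u^+(T+t)$. So $u$ spreads, and
\[
|h(t,\cdot)-k(T+t)-\psi|\le\xi(\infty).
\]
Letting $t\to\infty$ gives $\|s-\psi-cT\|_\infty\le\xi(\infty)$, and this tends to $0$ as $T\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{C1}}

Step 1 adapts Caffarelli's directional monotonicity argument for the obstacle problem \cite{Caf}. We use the translates \eqref{uj} for arbitrary $t_j\to\infty$ and $\theta_j\in\Sp$, and write $z=ct-x\cdot e$.

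\begin{proof}
\textbf{Step 1.} We estimate the speed. Let $W_j,I_j$ be the corresponding translates of $W,I$. On compact sets, the integrals \eqref{WI} extend over time intervals of bounded length, by Lemma \ref{rough}. So Lemma \ref{planar} shows that $W_j$, $\partial_tW_j$ and $I_j$ converge locally uniformly. By \eqref{obst}, $\Delta W_j$ is locally bounded, so $\nabla W_j$ converges locally uniformly too. The limits $W_*(z)$ and $I_*(z)$ vanish for $z\le0$, and
\[
cW_*'=\beta W_*+q-\delta\quad\text{for }z>0 .
\]
In particular $W_*/W_*'\to0$ as $z\downarrow0$.

The derivative $\partial_tI_j$ is locally bounded. By Lemma \ref{basic}(iii), $v(\tau,\cdot)$ is monotone in the direction $e$ near $h(t_j,\theta_j)e$ for every $\tau$. Hence $|\partial_eI_j|\le C|\partial_eW_j|$ is locally bounded as well.

Fix $\eps\in(0,c)$, and set
\[
\partial^\pm=\pm\big[\partial_t+(c\mp\eps)\partial_e\big],\qquad Y_j=\partial^\pm W_j-KW_j .
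\]
Then $\partial^\pm W_*=\eps W_*'$. Choose $K$ with $K\delta/2\ge1+|\partial^\pm I_j|$ on the unit cylinder, for all large $j$. Next choose $r_1$ so small that $|I_*|<\delta/2$ and $\eps W_*'\ge KW_*$ on $\mathcal C=\{|t|\le2r_1,\ |x|\le2r_1\}$. For large $j$, the continuous function $Y_j$ satisfies $Y_j\ge-o(1)$ on $\mathcal C$ and vanishes where $W_j=0$. By \eqref{obst},
\[
(\partial_t-\Delta)Y_j=\partial^\pm I_j+K(\delta-I_j)\ge1\quad\text{in }\mathcal C\cap\{W_j>0\}.
\]

Suppose $Y_j(t_1,x_1)<0$ with $|t_1|,|x_1|\le r_1$. The function
\[
Y_j+\frac{|x-x_1|^2+t_1-t}{2N+1}
\]
is supercaloric in $\{W_j>0\}\cap\{|x-x_1|<r_1,\ t_1-r_1^2<t\le t_1\}$. For large $j$ it is nonnegative on the parabolic boundary of this set. This contradicts the maximum principle.

So $\partial^\pm W_j\ge0$ near the origin. Thus the set $\{W_j>0\}$ is locally invariant under motion in the directions $(1,(c-\eps)e)$ and $-(1,(c+\eps)e)$. It follows that the difference quotients of $h(\cdot,\theta_j)$ near $t_j$ lie in $[c-\eps,c+\eps]$. As the sequences and $\eps$ are arbitrary, $h$ is eventually Lipschitz in $t$, and $h_t\to c$ in $L^\infty$.

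\smallskip
It remains to show that $\nabla Z\to-e$ at the points
\[
(t_j,y_j),\qquad y_j=(h(t_j,\theta_j)-\ell_j)e,\qquad 0<\ell_j\le5L(t_j).
\]
We may assume that $\ell_j$ has a limit in $[0,\infty]$. If the limit is finite and positive, the claim follows from Lemma \ref{planar} and interior estimates.

\textbf{Step 2.} We treat the case $\ell_j\to0$. Put $v_j(t,x)=\ell_j^{-1}(u_j-\delta)_+(\ell_j^2t,\ell_jx)$. Then
\[
(\partial_t-\Delta)v_j=O(\ell_j)-\nu_j,
\]
where the measure $\nu_j$ comes from $\delta\,\partial_t\one_\Omega$. Let $x'$ be the component of $x$ orthogonal to $e$. By Step 1 and Lemma \ref{rough}, in each fixed cylinder $\nu_j$ is carried by a Lipschitz graph $x\cdot e=\gamma_j(t,x')$ with $\gamma_j\to0$ uniformly. Its density with respect to $dx'\,dt$ tends uniformly to $c\delta$.

Let $P_j$ be the heat potential of the right side restricted to $(-K,K)\times B_K$. The part of this potential coming from the last $\tau$ units of time is $O(\sqrt\tau)$, uniformly in $j$. Hence the $P_j$ are bounded and converge uniformly on the cylinder. The functions $v_j-P_j$ are caloric there and bounded below. They are also bounded at $(K/2,e)$, where $v_j=0$. By Harnack's inequality they are locally bounded for $t<K/2$.

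Since $K$ is arbitrary, a subsequence of $v_j$ converges locally uniformly in $\R\times\R^N$. The limit $v_\infty$ vanishes for $x\cdot e>0$, and
\[
(\partial_t-\Delta)v_\infty=-c\delta\,dx'\,dt\big|_{\{x\cdot e=0\}} .
\]
So $v_\infty-c\delta(-x\cdot e)_+$ is caloric everywhere and vanishes on a half-space. Being analytic in $x$, it vanishes identically. Interior estimates at $(0,-e)$ give $\nabla v(t_j,y_j)\to-c\delta e$. Since $q'(0)=c\delta$, this means $\nabla Z(t_j,y_j)\to-e$.

\textbf{Step 3.} We treat the case $\ell_j\to\infty$. Put
\[
w_j(t,x)=\frac{1-u(t_j+t,y_j+x)}{1-q(k(t_j)-|y_j|)} .
\]
By \eqref{Zbd} and interior estimates, a subsequence converges locally uniformly, together with its gradient, to a solution of $w_t=\Delta w+f'(1)w$ in $\R\times\R^N$. The limit satisfies $C^{-1}\le we^{\lambda z}\le C$. The bounded function $\tilde w=we^{\lambda z}$ solves $\tilde w_t=\Delta\tilde w+2\lambda\,\partial_e\tilde w$ for all times, so it is constant. Therefore, at $(t_j,y_j)$,
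\[
-\frac{q'(Z)}{1-q(Z)}\,\nabla Z=\frac{\nabla w_j}{w_j}(0,0)\longrightarrow\lambda e .
\]
Since $q'/(1-q)\to\lambda$, we again obtain $\nabla Z(t_j,y_j)\to-e$.
\end{proof}

\end{document}
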